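\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\fr}{\mathfrak}
\newcommand{\Sch}{\mathscr S}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Multiplicities in the Bessel--Plancherel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple Lie group. Let $N$ and $\chi$ be the unipotent group and the character attached to a nilpotent orbit that is nonzero on every noncompact simple factor, and let $H$ be the stabilizer of $\chi$. We decompose the associated $L^2$ space under $H\times G$. For every pair of tempered representations the multiplicity space is dense in the space of generalized Bessel models, and its dimension is constant along each tempered series. The group $H$ need not be compact.

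For the Siegel parabolic of a group of tube type we compute the multiplicities when $H$ is compact. They are stable multiplicities of $K$-types, and for the discrete series they are given by a finite alternating sum. We also show that all multiplicities are finite exactly when $H$ is compact or $G$ has real rank at most two.
\end{abstract}
\maketitle

\section*{Introduction}

The Fourier coefficients of a Siegel modular form are indexed by characters $\chi$ of the unipotent radical $N$ of the Siegel parabolic. Their local counterparts are Bessel models, and the spectral theory behind these models is that of $L^2(N\backslash G;\chi)$. Let $G$ be a simple group of tube type, and let $\chi$ be generic with stabilizer $H=M_\chi$. The main theorem of Gomez's thesis \cite{Go} is a decomposition
\[
L^2(N\backslash G;\chi)\cong\int_{\hat G}\int_{\hat H}W_{\chi,\tau}(\pi)\otimes\bar\tau\otimes\pi\;d\tau\,d\pi
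\]
against the Plancherel measures of $H$ and $G$. When $H$ is compact, he identifies $W_{\chi,\tau}(\pi)$ with the finite dimensional space of Bessel models. Two questions remain. What is $W_{\chi,\tau}(\pi)$ when $H$ is not compact? And what is its dimension when $H$ is compact? We answer both, the first one for general nilpotent orbits.

To state the results we need some notation. Let $G$ be a connected noncompact semisimple Lie group with finite center, let $B$ be the Killing form, and let $\{e,h,f\}$ be an $\fr{sl}_2$-triple in $\fr g$. We assume throughout that \emph{$f$ has a nonzero component in every noncompact simple ideal}. Let $\fr g_i$ be the $i$-eigenspace of $\ad h$. Let $M$ be the centralizer of $h$, and set $N=\exp\fr g_{\ge1}$, $P=MN$.

The formula $\chi(\exp X)=e^{iB(f,X)}$ defines a character of $\exp\fr g_{\ge2}$. There is a unique irreducible unitary representation $\omega$ of $N$ in which this subgroup acts by $\chi$. Let $H$ be the stabilizer of $f$ in $M$, which is the centralizer of the triple. If $\fr g_1=0$, then $\omega=\chi$ and we let $H$ act trivially on it. Otherwise we replace $H$ by its metaplectic double cover, and extend $\omega$ to $H\ltimes N$ by the oscillator representation.

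Let $L^2(N\backslash G;\omega)$ be the space of functions with $\phi(ng)=\omega(n)\phi(g)$ that are square integrable modulo $N$. The group $H\times G$ acts unitarily on it by
\[
(\Gamma(m,g)\phi)(x)=\omega(m)\phi(m^{-1}xg).
\]
Given representations $\pi$ of $G$ and $\tau$ of $H$, the space of \emph{generalized Bessel models} $Wh_{\chi,\tau}(\pi)$ consists of the continuous $H\ltimes N$-invariant trilinear forms on $\pi^\infty\times\bar\omega^\infty\times\bar\tau^\infty$. If $\fr g_1=0$, it is the space of continuous maps $\lambda:\pi^\infty\to\tau^\infty$ with $\lambda(\pi(mn)v)=\chi(n)\tau(m)\lambda(v)$, as in \cite{Go}. All dimensions are taken in $\mathbb N\cup\{\infty\}$.

\begin{mainthm}\label{thm:general}
For all irreducible tempered $\pi$ and $\tau$ there is a Hilbert space $W_{\chi,\tau}(\pi)\subset Wh_{\chi,\tau}(\pi)$, defined by integrals of matrix coefficients, with the following properties.
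\begin{enumerate}
\item[i)] As a representation of $H\times G$,
\[
L^2(N\backslash G;\omega)\cong\int_{\hat G}\int_{\hat H}W_{\chi,\tau}(\pi)\otimes\bar\tau\otimes\pi\;d\tau\,d\pi .
\]
\item[ii)] For every such pair, $W_{\chi,\tau}(\pi)$ is dense in $Wh_{\chi,\tau}(\pi)$ for pointwise convergence. In particular the two spaces have the same dimension. They are equal if and only if this dimension is finite.
\item[iii)] Let $\pi_\nu$ and $\tau_{\nu'}$ be parabolically induced from fixed irreducible tempered representations, twisted by unitary characters $e^\nu$, $e^{\nu'}$ of the split components. Then $\dim Wh_{\chi,\tau_{\nu'}}(\pi_\nu)$ does not depend on $(\nu,\nu')$, points of reducibility included.
\end{enumerate}
\end{mainthm}

The assumption on $f$ is necessary. If $f$ vanishes on a noncompact factor $G_1$, then $L^2(G_1)$ is a tensor factor of $\Gamma$, and its continuous spectrum under $G_1\times G_1$ is singular for the product measure.

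Now let $G$ be simple of tube type and let $P$ be the Siegel parabolic. Every generic character of $N$ comes from a triple as above, with $\fr g_1=0$. Choose a Cartan involution $\theta$ with $\theta e=-f$, and let $K=G^\theta$. If $H$ is compact, then $H=K\cap M$, and there is a character $\kappa$ of $K$ such that
\[
\kappa|_H=1,\qquad d\kappa(X+\theta X)=ic\,B(f,X)\quad(X\in\fr n),\qquad c>0 .
\]
For $Sp(n,\mathbb R)$ we have $K=U(n)$, $H=O(n)$, and we can take $\kappa=\det^{\pm2}$.

\begin{mainthm}\label{thm:tube}
Let $G$ be simple of tube type and let $\chi$ be a generic character of the Siegel unipotent radical.
\begin{enumerate}
\item[i)] Assume that $H$ is compact. Every $\tau\in\hat H$ can be written as a finite sum $\sum_\mu n_\mu\,\mu|_H$, with $\mu\in\hat K$ and $n_\mu\in\mathbb Z$. For any such expression and any irreducible Casselman--Wallach representation $\pi$ of $G$,
\[
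\dim Wh_{\chi,\tau}(\pi)=\sum_\mu n_\mu\dim\Hom_K(\pi,\mu\otimes\kappa^j)\qquad\text{for all large }j.
\]
\item[ii)] The spaces $W_{\chi,\tau}(\pi)$ are all finite dimensional if and only if $H$ is compact or $G$ has real rank at most $2$. In the other cases they are infinite dimensional on a set of positive Plancherel measure.
\end{enumerate}
\end{mainthm}

Part i) makes the Bessel--Plancherel formula explicit for compact $H$, since the $K$-types of the tempered series are known. For example, let $\pi_\Lambda$ be the discrete series with Harish-Chandra parameter $\Lambda$. Define $\rho_c,\rho_n$ by the positive system of $\Lambda$, and let $Q$ be the partition function of its noncompact roots. Identify $\mu$ and $\kappa$ with their highest weights. Blattner's formula \cite{HS,W1} then gives, for large $j$,
\[
\dim W_{\chi,\tau}(\pi_\Lambda)=\sum_\mu n_\mu\sum_{w\in W_K}\operatorname{sgn}(w)\,Q\big(j\kappa+w(\mu+\rho_c)-\Lambda-\rho_n\big).
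\]
We do not obtain a closed formula for noncompact $H$.

Let us describe the closest earlier work. The case where $P$ is minimal is the Whittaker--Plancherel theorem of Harish-Chandra and Wallach; see \cite{W1,W3,vdB}. For groups of tube type, the Bessel models of induced representations were determined, for compact $H$, by Gomez and Wallach \cite{GW}. The holomorphic discrete series were treated by Wallach \cite{W2} and by Frahm, \'Olafsson and {\O}rsted \cite{FOO}. Theorem \ref{thm:tube} i) extends their multiplicity formula to all representations. Plancherel formulas built from integrals of matrix coefficients appear in Sakellaridis and Venkatesh \cite[\S6]{SV}, together with a nonvanishing theorem for strongly tempered $p$-adic spherical varieties. Beuzart-Plessis \cite{BP} proved the analogues of Theorem \ref{thm:general} ii) and iii) for the Gan--Gross--Prasad Bessel models of unitary groups, using sphericity and multiplicity one. Neither property holds in general here. Some $p$-adic orbits of hook type are treated by theta lifting in \cite{GaW}.

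In Section \ref{sec:schwartz} we realize the Schwartz space as the space of smooth vectors for a larger Lie group. In Section \ref{sec:decay} we estimate its matrix coefficients. Lemma \ref{lem:parts} there is an analytic form of the free action of a unipotent group on the translates of the Slodowy slice \cite{GG}, and is related to the stable integrals of \cite{LM}. Section \ref{sec:formula} writes every intertwining operator as a convergent integral. It combines the functions of Kempf and Ness \cite{KN}, the Thom form of \cite{MQ} and an operator calculus like that of \cite{NV}. It was suggested by the treatment of the cohomological equation in \cite{KS}, and by the $p$-adic support projections of \cite{MS}. Theorem \ref{thm:general} is proved in Section \ref{sec:plancherel}. Theorem \ref{thm:tube} is proved in Section \ref{sec:explicit}, by contracting $K$ to $HN$.

\section{The Schwartz space for $L^2(N\backslash G;\omega)$}\label{sec:schwartz}

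Fix $\theta$ with $\theta e=-f$, and write $\fr g=\fr k\oplus\fr p$. The groups $M$ and $H$ are $\theta$-stable. Set $L=H\times G$, with Cartan decomposition $L=K_L\exp\fr p_L$. On each of these groups we use the norm $\|k\exp Y\|=e^{|Y|}$. If $Y$ acts on a space $E$ with real eigenvalues, let $\rho_E(Y)$ be one quarter of the sum of their absolute values. Harish-Chandra's function $\Xi=\Xi_L$ satisfies \cite[\S4.5]{W1}
\[
e^{-\rho_{\fr l}(Y)}\le\Xi(\exp Y)\le Ce^{-\rho_{\fr l}(Y)}(1+|Y|)^{r},\qquad\int_L\Xi(l)^2\|l\|^{-\eta}dl<\infty\quad(\eta>0).
\]
For a tempered representation $\sigma$ there is a $K_L$-Sobolev norm $|\cdot|$ such that
\begin{equation}\label{eq:chh}
|\langle\sigma(l)u,w\rangle|\le\Xi(l)\,|u|\,|w|.
\end{equation}
For $K_L$-fixed vectors the Hilbert norm suffices \cite{CHH}.

Let $\Sch$ be the nuclear Fr\'echet space of smooth functions $\phi:G\to\omega^\infty$ with $\phi(ng)=\omega(n)\phi(g)$ and
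\[
\sup_{m\in M,\,k\in K}\|m\|^j\,\|\omega(D')(R_D\phi)(mk)\|<\infty\qquad(j\ge0,\ D\in U(\fr g),\ D'\in U(\fr n)).
\]
Let $\Sch(G,\omega^\infty)$ consist of the functions whose derivatives decrease faster than every power of $\|g\|$. The formula
\[
\varphi^\flat(g)=\int_N\omega(n)^{-1}\varphi(ng)\,dn
\]
defines a continuous map $\Sch(G,\omega^\infty)\to\Sch$. It has a continuous right inverse $\phi\mapsto\beta\phi$. Here $\beta(n\exp(Y)k)=\beta_0(n)$ for $Y\in\fr m\cap\fr p$, and $\beta_0\in C_c^\infty(N)$ has integral $1$.

Let $F=\bigwedge\fr g$ and $\fr w=F^N\otimes F$. To $u\otimes u'\in\fr w$ attach the real function $g\mapsto B(u,gu')$ on $N\backslash G$. Let $w\in\fr w$ act on $L^2(N\backslash G;\omega)$ as multiplication by $e^{iw}$. This extends $\Gamma$ to a unitary representation of the Lie group
\[
\tilde L=L\ltimes\fr w .
\]
Observe that $\tilde{\fr l}=\fr l\oplus\fr w$ has an inner product for which $\Ad K_L$ is orthogonal and $\ad\fr p_L$ is symmetric.

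\begin{lemma}\label{lem:smooth}
The space of smooth vectors of $\Gamma$ for $\tilde L$ is $\Sch$.
\end{lemma}

\begin{proof}
Elements of $\Sch$ are clearly smooth. For the converse we claim that
\begin{equation}\label{eq:norm}
\|m\|\le C\big(1+\|m^{-1}|_{F^N}\|+|\Ad(m)^{-1}f|\big)^r\qquad(m\in M).
\end{equation}
Set $\delta_j=|\det\Ad(m)|_{\fr g_j}|$, so that $\delta_{-j}=\delta_j^{-1}$. For $j>0$ the map $(\ad f)^j:\fr g_j\to\fr g_{-j}$ is bijective. Conjugating it by $m$ and taking determinants gives $\delta_j^2\le C|\Ad(m)^{-1}f|^{j\dim\fr g_j}$. Next, $F^N$ contains $\fr g_i\wedge\bigwedge^{\rm top}\fr g_{>i}$. Hence
\[
\|\Ad(m)^{-1}|_{\fr g_i}\|\le C\|m^{-1}|_{F^N}\|\prod_{j>i}\delta_j .
\]
After cancellation the product involves only indices $j>0$. This proves \eqref{eq:norm}.

Let $\phi$ be a smooth vector. The action of $\fr w$ shows that $\|m^{-1}|_{F^N}\|^jR_D\phi$ is square integrable. For $X\in\fr g_2$ we have
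\[
(R_{\Ad(k)^{-1}X}\phi)(mk)=iB(\Ad(m)^{-1}f,X)\,\phi(mk),
\]
so the same is true of $|\Ad(m)^{-1}f|^jR_D\phi$. By \eqref{eq:norm}, $\|m\|^jR_D\phi$ is square integrable for all $j$ and $D$. The operators $\omega(D')$ are given by right derivatives with coefficients bounded by powers of $\|m\|$. The local Sobolev inequality, whose constant at $mk$ is also bounded by a power of $\|m\|$, now gives $\phi\in\Sch$.
\end{proof}

By the open mapping theorem, the topology of $\Sch$ is defined by the Sobolev norms $\|\phi\|_k$ of $\tilde L$.

Let $\pi,\tau$ be unitary of finite length and set $\sigma=\bar\tau\otimes\pi$. The smooth vectors of $\sigma$ are its $K_L$-smooth vectors. By moving powers of the Casimir operator of $K_L$ from one variable to the other, we get the following fact.
\begin{equation}\label{eq:auto}
\parbox{0.85\textwidth}{A continuous $K_L$-invariant sesquilinear form on $\Sch\times\sigma^\infty$ has the shape $\langle A\phi,w\rangle$, with $A:\Sch\to\sigma^\infty$ continuous.}
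\end{equation}

\begin{lemma}[Frobenius reciprocity]\label{lem:frob}
There is a conjugate linear bijection $\lambda\mapsto T$ from $Wh_{\chi,\tau}(\pi)$ onto $\Hom_L(\Sch,\sigma^\infty)$, given by
\[
\langle\bar x\otimes v,T\phi\rangle=\int_{N\backslash G}\lambda\big(\pi(g)v,\overline{\phi(g)},\bar x\big)\,dg .
\]
Weak pointwise convergence of operators implies pointwise convergence of forms.
\end{lemma}

\begin{proof}
The integral converges because $\pi$ has moderate growth. It is $L$-invariant, so \eqref{eq:auto} gives $T$. Conversely, let $T$ be given, and fix $x\in\tau^\infty$, $y\in\omega^\infty$. The form $\langle\bar x\otimes v,T(\varphi y)^\flat\rangle$ in $v\in\pi^\infty$ and $\varphi\in C_c^\infty(G)$ is $G$-invariant. It therefore equals $\lambda(\pi(\bar\varphi)v,\bar y,\bar x)$ for a unique continuous form $\lambda$. By uniqueness $\lambda$ is invariant under $H\ltimes N$. The functions $(\varphi y)^\flat$ span a dense subspace of $\Sch$, so the two constructions are inverse to each other. The last assertion holds because $\pi^\infty$ is spanned by the vectors $\pi(\bar\varphi)v$, by the Dixmier--Malliavin theorem.
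\end{proof}

\section{The decay of certain matrix coefficients}\label{sec:decay}

The purpose of this section is to prove the following estimate.

\begin{proposition}\label{prop:decay}
There are $\eta>0$, $k_0$ and $C$ such that
\[
|\langle\Gamma(l)\phi,\psi\rangle|\le C\,\Xi(l)\|l\|^{-\eta}\|\phi\|_{k_0}\|\psi\|_{k_0}\qquad(l\in L,\ \phi,\psi\in\Sch).
\]
\end{proposition}

We first need an identity for integrals over $N$.

\begin{lemma}\label{lem:parts}
For every polynomial $p$ on $N$ there is a differential operator $\mathcal D$, a sum of products of left and right invariant operators on $G$, such that for all Schwartz functions $\Phi$ on $G$
\[
\int_Np(n)\Phi(n)\,\omega(n)^{-1}dn=\int_N(\mathcal D\Phi)(n)\,\omega(n)^{-1}dn .
\]
\end{lemma}

\begin{proof}
Give degree $j$ to the exponential coordinates on $\fr g_j$. For $j\ge1$ and $X\in\fr g_{2-j}$, the polynomial $t_X(n)=B(f,\Ad(n)^{-1}X)$ is homogeneous of degree $j$. Its linear term is $Z\mapsto-B([f,Z],X)$. Since $\ad f$ is injective on $\fr g_j$, the $t_X$ generate the algebra of polynomials on $N$. We argue by induction on the degree of $p$, and may assume that $p=q\,t_X$ with $q$ homogeneous.

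Choose a homogeneous basis $X_\alpha\in\fr g_{i_\alpha}$ of $\fr g$, and write $\Ad(n)^{-1}X=\sum a_\alpha(n)X_\alpha$. Then $\deg a_\alpha=i_\alpha+j-2$, and
\[
\frac{d}{dt}\Big|_{t=0}\Phi(\exp(tX)n)=\sum_\alpha a_\alpha(n)(R_{X_\alpha}\Phi)(n).
\]
Multiply by $q(n)\omega(n)^{-1}$ and integrate over $N$. The induction hypothesis applies to the left side and to the terms with $i_\alpha\le1$. In the terms with $i_\alpha\ge2$ we integrate by parts. The polynomial $R_{X_\alpha}(qa_\alpha)$ has degree $\deg p-2$, so the induction hypothesis applies to it as well. Since $R_{X_\alpha}\omega^{-1}=-iB(f,X_\alpha)\omega^{-1}$, what remains is $i\int_Nq\,t_X\,\Phi\,\omega^{-1}$.
\end{proof}

\begin{proof}[Proof (of proposition)]
Write $c(m,g)=\langle\Gamma(m,g)\phi,\psi\rangle$. We prove two bounds, whose constants are products of continuous seminorms of $\phi$ and $\psi$.

The first bound is
\begin{equation}\label{eq:first}
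|c(m,g)|\le C\,\Xi_G(g)\,\Xi_H(m)\|m\|^{-\eta_1},\qquad\eta_1>0 .
\end{equation}
We may take $m=\exp Y$ with $Y$ in a maximal abelian subspace of $\fr h\cap\fr p$. In a suitable Schr\"odinger model, $\omega(m)$ is a dilation that multiplies the sup norm by $e^{-\rho_{\fr g_1}(Y)}$, and $\omega(N)$ preserves the sup norm. Hence
\[
|\langle\omega(mn)y,y'\rangle|\le e^{-\rho_{\fr g_1}(Y)}\|y\|_\infty\|y'\|_1\qquad(n\in N).
\]
Let $\Psi(nm'k)=\|m'\|^{-j}$, with $j$ so large that $\Psi\in L^2(N\backslash G)$. Then
\[
|c(m,g)|\le Ce^{-\rho_{\fr g_1}(Y)}\int_{N\backslash G}\Psi(m^{-1}xg)\Psi(x)\,dx\le C'e^{-\rho_{\fr g_1}(Y)}\,\Xi_M(m)\,\Xi_G(g).
\]
The last step is \eqref{eq:chh}. It applies because $L^2(N\backslash G)=\int_{\hat M}\bar\varrho\otimes\Ind_P^G\varrho\,d\varrho$ is a tempered representation of $M\times G$, and the modular character of $P$ is trivial on $H$.

Now $\fr m=\fr h\oplus[f,\fr g_2]$, so $\rho_{\fr m}=\rho_{\fr h}+\rho_{\fr g_2}$ on $\fr h\cap\fr p$. To get \eqref{eq:first} it is enough to see that $\rho_{\fr g_1\oplus\fr g_2}(Y)>0$ for $Y\ne0$. If it vanishes, then $Y$ centralizes $\fr g_1\oplus\fr g_2$. Applying $\ad e$ and $\theta$, we see that $Y$ centralizes $\fr n$ and $\theta\fr n$. These generate an ideal containing $f$, hence containing $\fr p$. So $Y=0$.

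The second bound is
\begin{equation}\label{eq:second}
|c(m,g)|\le C_j\|m\|^{r_j}\|g\|^{-j}\qquad\text{for every }j .
\end{equation}
Since $\Sch$ has moderate growth under $H$, we may take $m=1$. For $\varphi,\varphi'\in\Sch(G,\omega^\infty)$ set
\[
c_{\varphi,\varphi'}(g)=\langle\Gamma(g)\varphi^\flat,\varphi'^\flat\rangle=\int_N\int_G\langle\omega(n)^{-1}\varphi(nxg),\varphi'(x)\rangle\,dx\,dn .
\]
This function is bounded by $\|\varphi^\flat\|\,\|\varphi'^\flat\|$. Let $p$ be a polynomial in the entries of $\Ad g$. Since $g=x^{-1}n^{-1}(nxg)$, we can write $p(g)$ as a finite sum of products $p_1(x)p_2(n)p_3(nxg)$. Absorb $p_1$ into $\varphi'$ and $p_3$ into $\varphi$. Remove $p_2$ by Lemma \ref{lem:parts}, applied to the Schwartz function
\[
\Phi(z)=\int_G\varphi(zxg)\otimes\overline{\varphi'(x)}\,dx
\]
with values in the trace class operators. Left and right derivatives of $\Phi$ replace $\varphi$ and $\varphi'$ by left derivatives. Thus $p\,c_{\varphi,\varphi'}$ is a finite sum of functions $c_{\varphi_i,\varphi_i'}$, where $\varphi_i,\varphi'_i$ depend continuously on $\varphi,\varphi'$ and do not depend on $g$. Taking $\varphi=\beta\phi$ and $\varphi'=\beta\psi$ proves \eqref{eq:second}.

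Choose $j$ with $\|g\|^{-j}\le\Xi_G(g)\|g\|^{-1}$. The product of \eqref{eq:first} to the power $1-t$ and \eqref{eq:second} to the power $t$ gives the proposition when $t>0$ is small.
\end{proof}

\section{An integral formula for intertwining operators}\label{sec:formula}

\begin{proposition}\label{prop:formula}
There is an operator $E$ on $\Sch$, given by the action of a compactly supported distribution on $\tilde L$, with the following properties.
\begin{enumerate}
\item[i)] For every $k$ there are $k'$ and $C$ such that $\|E\,\Gamma(l)^{-1}\phi\|_k\le C\,\Xi(l)\|l\|^{-\eta/3}\|\phi\|_{k'}$.
\item[ii)] If $\sigma$ is tempered of finite length and $T\in\Hom_L(\Sch,\sigma^\infty)$, then
\[
\langle T\phi,w\rangle=\int_L\big\langle\sigma(l)\,TE\,\Gamma(l)^{-1}\phi,\,w\big\rangle\,dl\qquad(\phi\in\Sch,\ w\in\sigma^\infty).
\]
\end{enumerate}
\end{proposition}

We will obtain $E$ from a degree formula on the symmetric space $\mathcal X=L/K_L$. Let $o$ be its base point and $n$ its dimension. For $y=lo$ and $\xi\in\tilde{\fr l}^*$, set $|\xi|_y=|\xi\circ\Ad l|$. Let $v_\xi$ be the gradient of the function $y\mapsto\frac12\log(1+|\xi|_y^2)$. Identifying $\tilde{\fr l}^*$ with $\tilde{\fr l}$, we have
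\begin{equation}\label{eq:moment}
\langle v_\xi(o),Y\rangle=\frac{\langle[Y,\xi],\xi\rangle}{1+|\xi|^2}\qquad(Y\in\fr p_L).
\end{equation}
Observe that $v_\xi(o)$ and $\nabla v_\xi(o)$ are symbols of order $0$ in $\xi$, that is, their derivatives of order $j$ are $O((1+|\xi|)^{-j})$. By equivariance, $|v_\xi(y)|$ is bounded uniformly in $\xi$ and $y$.

For $Y\in\fr p_L$, let $\fr q_Y\subset\tilde{\fr l}$ be the sum of the eigenspaces of $\ad Y$ with eigenvalue $\ge0$. Let $\xi_Y$ be the orthogonal projection of $\xi$ to $\fr q_Y$.

\begin{lemma}\label{lem:geom}
There is $c>0$ such that, for all $Y\in\fr p_L$ and $\varepsilon\ge0$, the inequality $|v_\xi(o)-\varepsilon Y|\le c$ implies
\begin{equation}\label{eq:good}
|\xi|\le2\qquad\text{or}\qquad|\xi_Y|\ge c|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi'\ne0$ be orthogonal to $\fr q_Y$. By \eqref{eq:moment}, $\langle v_{\xi'}(o),Y\rangle<0$. Hence $|v_{\xi'}(o)-\varepsilon Y|\ge|v_{\xi'}(o)|>0$. Up to $K_L$-conjugacy there are only finitely many subspaces $\fr q_Y$. By compactness of their unit spheres, there is $c_0>0$, independent of $Y$, with $|v_{\xi'}(o)|\ge c_0$ whenever $|\xi'|\ge1$. If \eqref{eq:good} fails, take $\xi'=\xi-\xi_Y$. Then $|v_\xi(o)-v_{\xi'}(o)|\le Cc$, so $|v_\xi(o)-\varepsilon Y|\ge c_0-Cc$. This exceeds $c$ when $c$ is small.
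\end{proof}

Let $\zeta\in C_c^\infty(\tilde{\fr l})$ be radial and equal to $1$ near $0$. Set $\zeta_y(Z)=\zeta(\Ad(l)^{-1}Z)$ for $y=lo$. With $d=\dim\tilde{\fr l}$, and for a bounded function $a$, define
\[
I_y(\xi)=(2\pi)^{-d}\int_{\tilde{\fr l}}e^{-i\xi(Z)}\zeta_y(Z)\,\Gamma(\exp Z)\,dZ,\qquad\Op_y(a)=\int a(\xi)I_y(\xi)\,d\xi .
\]
For $\phi\in\Sch$, the function $\xi\mapsto I_y(\xi)\phi$ is Schwartz with values in $\Sch$. So $\Op_y(a)$ acts on $\Sch$. We have $\Op_y(1)=1$ and $\Gamma(l)\Op_y(a)\Gamma(l)^{-1}=\Op_{ly}(l\cdot a)$.

Suppose that $\varphi$ is a test function on $\tilde L$ with support in a fixed compact set. Applying Proposition \ref{prop:decay} to the vectors $\psi=(\Gamma(D)\Gamma(\varphi))^*\psi'$, $\|\psi'\|=1$, we get
\begin{equation}\label{eq:smoothing}
\|\Gamma(\varphi)\Gamma(l)^{-1}\phi\|_k\le C\,\|\varphi\|_{C^{k+k_0}}\,\Xi(l)\|l\|^{-\eta}\|\phi\|_{k_0}.
\end{equation}

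\begin{lemma}\label{lem:micro}
If the support of $\zeta$ is small enough, then for every $k$ there are $k'$ and $C$ with the following property. If $l^{-1}\in\exp(Y)K_L$ and $\xi$ satisfies \eqref{eq:good}, then
\[
\|I_o(\xi)\Gamma(l)^{-1}\phi\|_k\le C(1+|\xi|)^{-d-1}\,\Xi(l)\|l\|^{-\eta/2}\|\phi\|_{k'}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:smoothing}, the left side is at most $C(1+|\xi|)^{k+k_0}\Xi(l)\|l\|^{-\eta}\|\phi\|_{k_0}$. This settles the case $|\xi|\le2$.

Otherwise set $Q=\xi_Y/|\xi_Y|$ and $u=\Gamma(l)^{-1}\phi$. Since $Q\in\fr q_Y$, we have $|\Ad(l)Q|\le1$. Hence $\|\Gamma(Q)^ju\|\le C_j\|\phi\|_j$, uniformly in $l$. Let $\tilde Q$ be the left invariant vector field of $Q$, written in exponential coordinates. Then
\[
\tilde Q\big(\Gamma(\exp Z)u\big)=\Gamma(\exp Z)\Gamma(Q)u,\qquad\tilde Q\big(\xi(Z)\big)=\xi(Q)+O(|Z||\xi|).
\]
As $\xi(Q)\ge c|\xi|$, we can choose the support of $\zeta$ so small that $\tilde Q(\xi(Z))\ge c|\xi|/2$ on it. An operator $\Gamma(D)$ of order at most $k$, applied on the left of $I_o(\xi)$, replaces $\zeta$ by a polynomial in $\xi$ of degree at most $k$, whose coefficients are test functions supported in $\operatorname{supp}\zeta$. Integrating by parts $j$ times with $\tilde Q$ gives
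\[
\|I_o(\xi)u\|_k\le C_j|\xi|^{k-j}\|\phi\|_j .
\]
Multiply the first bound to the power $1-t$ by the second to the power $t$. Choose first $t$ small, depending only on $\eta$, and then $j$ large.
\end{proof}

\begin{proof}[Proof (of proposition)]
Let $\mathcal U$ be a Thom form on $T\mathcal X$ that is $L$-invariant and supported on the vectors of length less than $c$. Thus $\mathcal U$ is a closed $n$-form with integral $1$ over each fiber. Such a form is constructed from the metric and its connection in \cite{MQ}. We let it take values in the orientation bundle, so that its pullbacks to $\mathcal X$ are densities.

Let $\mathbf r$ be the gradient of $\frac12\operatorname{dist}(o,\cdot)^2$. For $0\le\varepsilon\le1$ set
\[
a^\varepsilon_\xi=(v_\xi+\varepsilon\mathbf r)^*\mathcal U .
\]
Pull back $\mathcal U$ by the homotopy $tv_\xi+\varepsilon\mathbf r$ and integrate over $0\le t\le1$. This gives an $(n-1)$-form $b_\xi^\varepsilon$ with $db^\varepsilon_\xi=a^\varepsilon_\xi-a^\varepsilon_0$. Define an operator valued $n$-form on $\mathcal X$ by
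\[
\mathbf e^\varepsilon=a_0^\varepsilon\cdot1+d\big(\Op_y(b^\varepsilon)\big).
\]

Let $\varepsilon>0$. Since $v_\xi$ is uniformly bounded and $|\mathbf r|\to\infty$, the form $b^\varepsilon_\xi$ is supported in a compact set independent of $\xi$. The field $\varepsilon\mathbf r$ has a single zero, of index $1$, so $\int_{\mathcal X}a_0^\varepsilon=1$. By Stokes' theorem,
\begin{equation}\label{eq:degree}
\int_{\mathcal X}\mathbf e^\varepsilon\phi=\phi\qquad(\phi\in\Sch,\ \varepsilon>0).
\end{equation}

Write the value of $\mathbf e^\varepsilon$ at $lo$ as $\Gamma(l)E_l^\varepsilon\Gamma(l)^{-1}\,d\mathrm{vol}$, normalizing $d\mathrm{vol}$ to be compatible with $dl$. For $\varepsilon=0$ the construction is $L$-equivariant, so $E_l^0$ does not depend on $l$. This operator is our $E$. For fixed $l$, we have $E^\varepsilon_l\phi\to E\phi$ in $\Sch$ as $\varepsilon\to0$. We claim that, uniformly in $\varepsilon\in[0,1]$,
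\begin{equation}\label{eq:uniform}
\|E_l^\varepsilon\,\Gamma(l)^{-1}\phi\|_k\le C\,\Xi(l)\|l\|^{-\eta/3}\|\phi\|_{k'} .
\end{equation}

Let $l^{-1}\in\exp(Y)K_L$. By equivariance, $E_l^\varepsilon$ is the value at $o$ of the same construction, with $\mathbf r$ replaced by the radial field centered at $\exp(Y)o$. At $o$ this field equals $-Y$, and its covariant derivative is $O(1+|Y|)$ by Hessian comparison. The values at $o$ of the corresponding forms $a_\xi,b_\xi$ are polynomials of degree at most $n$ in the first covariant derivatives of the fields. Their coefficients are smooth functions, with bounded derivatives, of the values of the fields. So they are symbols of order $0$, with seminorms $O((1+|Y|)^n)$.

Let $\check b$ be the distribution $(2\pi)^{-d}\int e^{-i\xi(Z)}b_\xi\,d\xi$. Since $\Op_y(1)=1$, the Leibniz rule gives
\[
E_l^\varepsilon\,d\mathrm{vol}=\Op_o(a)+\int_{\tilde{\fr l}}d_y\zeta_y(Z)\big|_{y=o}\wedge\check b(Z)\;\Gamma(\exp Z)\,dZ .
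\]
By Lemma \ref{lem:geom} and the choice of $\mathcal U$, $a_\xi$ vanishes at $o$ unless $\xi$ satisfies \eqref{eq:good}. So Lemma \ref{lem:micro} bounds the first term. In the second term, $d_y\zeta_y$ vanishes near $Z=0$, and the Fourier transform of a symbol is smooth away from $0$. So the kernel is a test function whose derivatives are $O((1+|Y|)^n)$, and \eqref{eq:smoothing} bounds this term. This proves \eqref{eq:uniform}, and part i) is the case $\varepsilon=0$.

Finally, apply $T$ to \eqref{eq:degree}. We get
\[
\langle T\phi,w\rangle=\int_L\langle\sigma(l)\,TE^\varepsilon_l\,\Gamma(l)^{-1}\phi,w\rangle\,dl .
\]
By \eqref{eq:chh} and \eqref{eq:uniform}, the integrand is at most $C\,\Xi(l)^2\|l\|^{-\eta/3}$. Part ii) follows by dominated convergence as $\varepsilon\to0$.
\end{proof}

\section{The generalized Bessel--Plancherel theorem}\label{sec:plancherel}

We are now ready to prove Theorem \ref{thm:general}. For $\phi,\psi\in\Sch$ set $c_{\phi,\psi}(l)=\langle\Gamma(l)^{-1}\phi,\psi\rangle$. By Proposition \ref{prop:decay}, applied also to derivatives, this function lies in the Harish-Chandra Schwartz space of $L$, and hence in $C^*_r(L)$. Let $\sigma=\bar\tau\otimes\pi$ be irreducible and tempered. Define a Hermitian form on $\Sch\otimes\bar\sigma^\infty$ by
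\[
\langle\phi\otimes\bar w,\psi\otimes\bar u\rangle_\sigma=\int_Lc_{\phi,\psi}(l)\,\langle\sigma(l)u,w\rangle\,dl .
\]
It is $L$-invariant in each argument. It is also positive semidefinite. Indeed, if $\sigma$ is replaced by the regular representation and $w_i\in C_c(L)$, its value on $\sum\phi_i\otimes\bar w_i$ is
\[
\Big\|\sum_i\int_L\overline{w_i(l)}\,\Gamma(l)^{-1}\phi_i\,dl\Big\|^2 .
\]
So the matrix $(c_{\phi_i,\phi_j})$ is positive over $C_r^*(L)$, and it remains positive in $\sigma$.

Let $W_{\chi,\tau}(\pi)$ be the Hilbert space obtained by separation and completion. An element $z$ of it defines the continuous invariant form $(w,\phi)\mapsto\langle z,\phi\otimes\bar w\rangle_\sigma$. By \eqref{eq:auto} and Lemma \ref{lem:frob}, this gives a linear embedding of $W_{\chi,\tau}(\pi)$ in $Wh_{\chi,\tau}(\pi)$. The class of $\psi\otimes\bar u$ corresponds to the operator
\[
T_{\psi,u}\phi=\sigma(c_{\phi,\psi})u .
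\]

\begin{proof}[Proof (of Theorem \ref{thm:general})]
i) Let $(u_i)$ be an orthonormal basis of $K_L$-finite vectors of $\sigma$, and set
\[
\hat\phi(\sigma)=\sum_i[\phi\otimes\bar u_i]\otimes u_i\in W_{\chi,\tau}(\pi)\otimes\sigma .
\]
Then $\|\hat\phi(\sigma)\|^2=\tr\sigma(c_{\phi,\phi})$, and $\phi\mapsto\hat\phi(\sigma)$ is $L$-equivariant. The closure of its image has the form $W'\otimes\sigma$, where $W'$ contains every class $[\phi\otimes\bar w]$. So the image is dense. The Plancherel formula of $L$ gives
\[
\|\phi\|^2=c_{\phi,\phi}(1)=\int_{\hat L}\|\hat\phi(\sigma)\|^2\,d\sigma .
\]
Hence $\phi\mapsto\hat\phi$ extends to an equivariant isometry into the direct integral, with the measurable structure defined by the sections $\hat\phi$. Since $L$ is of type I, the image is decomposable. It is dense in each fiber, so the isometry is onto.

ii) Let $T\in\Hom_L(\Sch,\sigma^\infty)$. Let $p_j$ be the projection onto the first $j$ isotypic components of $\sigma$ under $K_L$, and let $\varphi_j\in C_c^\infty(\tilde L)$ be an approximate identity. The maps $A_j=p_jT\,\Gamma(\varphi_j):\Sch\to\sigma^\infty$ are equicontinuous and converge pointwise to $T$.

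The operator $\Gamma(\varphi_j)E$ is the action of a test function on $\tilde L$. The composition of a continuous functional on $\Sch$ with such an operator is the inner product with a smooth vector. By Lemma \ref{lem:smooth}, it follows that $A_jE\phi=\sum_i\langle\phi,\psi_i\rangle u_i$, a finite sum with $\psi_i\in\Sch$. Therefore
\[
\int_L\langle\sigma(l)A_jE\,\Gamma(l)^{-1}\phi,w\rangle\,dl=\sum_i\langle T_{\psi_i,u_i}\phi,w\rangle .
\]
By Proposition \ref{prop:formula} and dominated convergence, the left side tends to $\langle T\phi,w\rangle$. This proves density, and with it the equality of dimensions.

If the dimension is finite, the two spaces are equal. Conversely, suppose that they are equal. Let $\mathcal Q$ be the quotient of $\Sch\hat\otimes\bar\sigma^\infty$ by the common kernel of its invariant functionals. The continuous map $\mathcal Q\to W_{\chi,\tau}(\pi)$ then has a bijective transpose, so it is an isomorphism of Fr\'echet spaces. Since $\mathcal Q$ is nuclear, the Hilbert space $W_{\chi,\tau}(\pi)$ is finite dimensional.

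iii) Write $\sigma_\nu$ for the family $\bar\tau_{\nu'}\otimes\pi_\nu$, where $\nu$ now stands for both parameters. Realize it in the compact picture on a fixed space $S$ of smooth vectors, and allow $\nu$ to be complex. Applying \eqref{eq:chh} to the inducing representation gives, for some $K_L$-Sobolev norm,
\[
|\langle\sigma_\nu(l)u,w\rangle|\le\Xi(l)\|l\|^{C|\operatorname{Re}\nu|}\,|u|\,|w| .
\]
Let $\mathcal A_k$ be the Banach space of $K_L$-equivariant maps $A:\Sch\to S$ with $|A\phi|\le C\|\phi\|_k$. Let $\mathcal A=\bigcup_k\mathcal A_k$. Define
\[
\langle(\mathcal P_\nu A)\phi,w\rangle=\int_L\langle\sigma_\nu(l)AE\,\Gamma(l)^{-1}\phi,w\rangle\,dl .
\]
By Proposition \ref{prop:formula} i) and \eqref{eq:auto}, this makes sense in a strip around the imaginary axis. For each $k$ it is a bounded holomorphic family of operators from $\mathcal A_k$ to some $\mathcal A_{k'}$. For imaginary $\nu$, Proposition \ref{prop:formula} ii) says that $\mathcal P_\nu$ is a projection of $\mathcal A$ onto $\Hom_L(\Sch,\sigma_\nu^\infty)$. We have to show that its rank is constant.

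Suppose that the rank is $r<\infty$ at $\nu_0$. Let $\mathcal P(t)$ be the Taylor series of $\mathcal P_{\nu_0+t\nu_1}$, with $\nu_1$ imaginary. It is an idempotent in $\operatorname{End}(\mathcal A)[[t]]$. The series
\[
R(t)=\mathcal P(t)\mathcal P(0)+(1-\mathcal P(t))(1-\mathcal P(0))
\]
has constant term $1$, and $\mathcal P(t)=R(t)\mathcal P(0)R(t)^{-1}$. Hence every determinant
\[
\det\big(\langle(\mathcal P_{\nu_0+t\nu_1}A_i)\phi_j,w_j\rangle\big)_{1\le i,j\le r+1}
\]
has zero Taylor series. Being analytic in $t\in\mathbb R$, it vanishes identically. So the rank is at most $r$ at every imaginary $\nu$. Exchanging the roles of $\nu$ and $\nu_0$ gives equality.
\end{proof}

\section{The explicit Bessel--Plancherel theorem for groups of tube type}\label{sec:explicit}

Let $G$ be simple of tube type and of real rank $r$. We recall its structure; see \cite{FK}. There are commuting triples $\{e_i,h_i,f_i\}$, $1\le i\le r$, with $\theta e_i=-f_i$ and $h=\sum h_i$. The $h_i$ span a maximal abelian subspace $\fr a_0$ of $\fr p$. The restricted roots are $\pm\epsilon_i\pm\epsilon_j$ and $\pm2\epsilon_i$, and $e_i$ spans the root space of $2\epsilon_i$. The element $\sum(e_i-f_i)$ spans the center of $\fr k$. Every element of $\fr n$ is conjugate under $K\cap M$ to one of the form $\sum x_ie_i$. Up to conjugacy the generic characters are given by
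\[
e=\sum s_ie_i,\qquad f=\sum s_if_i,\qquad s_i=\pm1 .
\]
The group $H$ is compact exactly when all the $s_i$ are equal.

\subsection{The case of compact stabilizer}
After changing the signs of the $e_i$ and $f_i$, we may assume that all $s_i=1$. Then $H=K\cap M$, and $\fr k=\fr h\oplus\{X+\theta X\,|\,X\in\fr n\}$. The differential of a character of $K$ is a multiple of $B(e-f,\cdot)$, which vanishes on $\fr h$. So a suitable power of a nontrivial character has the properties required of $\kappa$.

\begin{lemma}\label{lem:restriction}
Every $\tau\in\hat H$ is the restriction of a virtual representation of $K$.
\end{lemma}

\begin{proof}
The vector $e^+=h+i(e+f)$ lies in an eigenspace $\fr p^+\subset\fr p_{\mathbb C}$ of $\ad(e-f)$. Its $K_{\mathbb C}$-orbit is open in $\fr p^+$, and its stabilizer is the centralizer of the triple, that is, $H_{\mathbb C}$. The homogeneous bundle with fiber $\tau$ on this orbit extends to an equivariant coherent sheaf on $\fr p^+$. By the syzygy theorem, this sheaf has a finite resolution by equivariant bundles $\fr p^+\times\mu_i$. Now take the fibers at $e^+$.
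\end{proof}

For a finite dimensional representation $\mu$ of $K$, write $Wh_{\chi,\mu}$ for $Wh_{\chi,\mu|_H}$.

\begin{proposition}\label{prop:contraction}
If $\pi$ is a Casselman--Wallach representation of $G$, then
\[
\dim Wh_{\chi,\mu}(\pi)\le\liminf_{j\to\infty}\dim\Hom_K(\pi,\mu\otimes\kappa^j).
\]
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(M)$ be nonnegative, positive at $1$, and invariant under conjugation by $H$. Take its support so small that $\int_H\varphi(k)\mu(k)\,dk$ is invertible, and that every $f_i$-component of $\Ad(m)^{-1}f$ is at least $\frac12$ for $m\in\operatorname{supp}\varphi$. For $\lambda\in Wh_{\chi,\mu}(\pi)$ set
\[
\lambda^\varphi(v)=\int_M\varphi(m)\lambda(\pi(m)v)\,dm .
\]
This map is $H$-equivariant. Let $s=cj$, with $c$ as in the definition of $\kappa$, and let $a_j\in\exp\mathbb Rh$ act on $\fr n$ by the scalar $s$. Define $\lambda_j\in\Hom_K(\pi,\mu\otimes\kappa^j)$ by
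\[
\lambda_j(v)=\int_K\kappa(k)^{-j}\mu(k)^{-1}\lambda^\varphi(\pi(a_jk)v)\,dk .
\]
We will show that there is a constant $C_0>0$ such that
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}s^{\dim N}\lambda_j(\pi(a_j)^{-1}v)=C_0\Big(\int_H\varphi(k)\mu(k)\,dk\Big)\lambda(v).
\end{equation}
It follows that, on each finite dimensional subspace of $Wh_{\chi,\mu}(\pi)$, the linear map $\lambda\mapsto\lambda_j$ is injective for all large $j$. This gives the proposition.

We first estimate $\lambda^\varphi(\pi(g)v)$ for
\[
g=\exp(X)\,b\,k,\qquad X=\sum x_ie_i,\quad b=\exp\Big(\tfrac12\sum(\log y_i)h_i\Big),\quad y_i\ge1,\quad k\in K.
\]
For $m\in\operatorname{supp}\varphi$ we have $|\Ad(mb)^{-1}f|\ge C^{-1}\max y_i$. For $Z\in\fr n$,
\[
\lambda(\pi(mb)\pi(Z)v')=iB(\Ad(mb)^{-1}f,Z)\,\lambda(\pi(mb)v').
\]
Also $\|b\|$ is bounded by a power of $\max y_i$. By moderate growth and repeated use of this identity, $\lambda(\pi(mbk)v)$ and its derivatives in $m$ decrease faster than every power of $\max y_i$. Next,
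\[
\lambda^\varphi(\pi(g)v)=\int_M\varphi(m)\,e^{iB(\Ad(m)^{-1}f,X)}\lambda(\pi(mbk)v)\,dm,
\]
and $m\mapsto\Ad(m)^{-1}f$ is a submersion into $\fr g_{-2}$. Integrating by parts in $m$, we get for every $q$
\begin{equation}\label{eq:rapid}
|\lambda^\varphi(\pi(g)v)|\le C_q\big(1+\max_i|x_i+\sqrt{-1}\,y_i|\big)^{-q}.
\end{equation}
The bound is uniform for $v$ in a bounded set.

Every element of $K$ lies in $H\,t(\alpha)H$, where $t(\alpha)=\exp\sum\alpha_i(e_i-f_i)$. Since $\exp(\pi(e_i-f_i))\in H$, we may take $|\alpha_i|\le\pi/2$. The element $a_jt(\alpha)a_j^{-1}$ comes from the matrices
\[
\begin{pmatrix}\cos\alpha_i&s\sin\alpha_i\\-s^{-1}\sin\alpha_i&\cos\alpha_i\end{pmatrix}\in SL(2,\mathbb R).
\]
For $s\ge1$ their Iwasawa coordinates satisfy
\[
y_i=(\cos^2\alpha_i+s^{-2}\sin^2\alpha_i)^{-1}\ge1,\qquad x_i^2+y_i^2=(\cos^2\alpha_i+s^2\sin^2\alpha_i)\,y_i\ge s^2\sin^2\alpha_i .
\]
So \eqref{eq:rapid} gives, with the distance taken in $H\backslash K$,
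\begin{equation}\label{eq:concentration}
|\lambda^\varphi(\pi(a_jka_j^{-1})v)|\le C_q\big(1+s\operatorname{dist}(Hk,H)\big)^{-q}\qquad(k\in K).
\end{equation}

The integrand defining $\lambda_j(\pi(a_j)^{-1}v)$ is a function on $H\backslash K$. By \eqref{eq:concentration}, only a neighborhood of the base point contributes to the limit. There we use the coordinates $k=\exp(s^{-1}(X+\theta X))$, $X\in\fr n$. Then
\[
\kappa(k)^j=e^{iB(f,X)},\qquad\mu(k)\to1,\qquad a_jka_j^{-1}=\exp(X+s^{-2}\theta X)\to\exp X .
\]
By \eqref{eq:concentration} and dominated convergence, the limit in \eqref{eq:limit} is a positive multiple of
\[
\int_{\fr n}\int_M\varphi(m)\,e^{iB(\Ad(m)^{-1}f-f,\,X)}\lambda(\pi(m)v)\,dm\,dX .
\]
The map $m\mapsto\Ad(m)^{-1}f$ identifies $H\backslash M$ with an open subset of $\fr g_{-2}$. By Fourier inversion, this integral is a positive multiple of $\int_H\varphi(k)\lambda(\pi(k)v)\,dk$. This proves \eqref{eq:limit}.
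\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:tube} i))]
We use the following theorem of Gomez and Wallach \cite{GW}. Let $H$ be compact, and let $\varrho$ be a Casselman--Wallach representation of $M$. Then the space of continuous $(N,\chi)$-equivariant functionals on the smoothly induced representation $I=\Ind_{\theta P}^G\varrho$ is isomorphic, as an $H$-module, to the dual of $\varrho$.

We also have $I|_K=\Ind_H^K\varrho$ and $\kappa|_H=1$. Hence, for every $j$,
\[
\dim Wh_{\chi,\mu}(I)=\dim\Hom_H(\varrho,\mu)=\dim\Hom_K(I,\mu\otimes\kappa^j)<\infty .
\]
By the subquotient theorem, $\pi$ is one of the composition factors $\pi_1,\dots,\pi_q$ of such an $I$, with $\varrho$ a principal series of $M$. The functor $Wh_{\chi,\mu}$ is left exact. Together with Proposition \ref{prop:contraction}, this gives for large $j$
\[
\dim Wh_{\chi,\mu}(I)\le\sum_i\dim Wh_{\chi,\mu}(\pi_i)\le\sum_i\dim\Hom_K(\pi_i,\mu\otimes\kappa^j)=\dim Wh_{\chi,\mu}(I).
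\]
The second inequality holds term by term, so each term is an equality. In particular
\[
\dim Wh_{\chi,\mu}(\pi)=\dim\Hom_K(\pi,\mu\otimes\kappa^j)<\infty
\]
for large $j$. The left side is additive in the representation of $H$, so Lemma \ref{lem:restriction} finishes the proof.
\end{proof}

\subsection{The case of noncompact stabilizer}

\begin{proof}[Proof (of Theorem \ref{thm:tube} ii))]
If $H$ is compact, finiteness follows from part i). Assume that $H$ is noncompact, so that $r\ge2$.

Let $r=2$. Then $\fr g=\fr{so}(n,2)$ with $n\ge3$, $\fr m=\mathbb R\oplus\fr{so}(n-1,1)$ and $\fr h=\fr{so}(n-2,1)$. The open $H$-orbits on the flag manifold $S^{n-2}$ of $M$ are hyperbolic spaces, and a minimal parabolic subgroup of $H$ has open orbits on them. Since $N$ has an open orbit on $G/\theta P$, the subgroup $\{(m,mn)\,|\,m\in H,\ n\in N\}$ has an open orbit on the flag manifold of $L$. Kobayashi and Oshima \cite{KO} proved that, for a subgroup with such an orbit, every irreducible admissible representation has finitely many independent continuous functionals transforming by a given character. Applying this to the identity components, we see that $Wh_{\chi,\tau}(\pi)$ is finite dimensional.

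Now let $r\ge3$. As in \cite[\S2.1]{Go}, the Fourier transform along $N$ gives an isomorphism of $P\times G$-modules
\[
L^2(G)\cong\bigoplus_{\chi}\Ind_{H_\chi N}^PL^2(N\backslash G;\chi).
\]
The sum runs over representatives of the open orbits in $\hat N$, and $H_\chi$ is the stabilizer of $\chi$. By Theorem \ref{thm:general} i) and the Plancherel theorem of $G$, we have for almost all $\pi$
\[
\pi|_P\cong\bigoplus_\chi\Ind_{H_\chi N}^P\Big(\chi\otimes\int_{\hat H_\chi}\overline{W_{\chi,\tau}(\pi)}\otimes\tau\,d\tau\Big).
\]
Take $\pi=\Ind_{\theta P}^G\varrho$, where $\varrho$ is a spherical unitary principal series of $M$. These $\pi$ form a set of positive measure. For them
\[
\pi|_P=\Ind_M^P\varrho\cong\bigoplus_\chi\Ind_{H_\chi N}^P(\chi\otimes\varrho|_{H_\chi}).
\]
By Mackey's imprimitivity theorem, $\dim W_{\chi,\tau}(\pi)$ is almost everywhere the multiplicity of $\tau$ in $\varrho|_H$.

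Let $\fr m_0$ be the centralizer of $\fr a_0$ in $\fr k$. We have
\[
\fr h=\fr m_0\oplus\bigoplus_{i<j}\fr h_{ij},\qquad\fr h_{ij}=\{X+s_is_j\theta X\,|\,X\in\fr g_{\epsilon_i-\epsilon_j}\}.
\]
This is clear when all $s_i=1$, and the general case follows by conjugating with an element of $\exp(\sqrt{-1}\,\fr a_0)$. Hence the $H$-orbit of the base point in the flag manifold of $M$ is open, and its stabilizer $C$ is compact with Lie algebra $\fr m_0$. So $\varrho|_H$ contains $L^2(C\backslash H)$. It follows that $\dim W_{\chi,\tau}(\pi)\ge\dim\tau^C$ almost everywhere.

The spherical unitary principal series of $H$ form a set of positive measure. For such a $\tau$, the space $\tau^C$ is infinite dimensional unless $C$ has an open orbit on the flag manifold of $H$. Suppose that it has one. Since $C$ is compact, $C^0$ is then transitive on a connected component. This means that $\fr h\cap\fr k=\fr m_0+Z_{\fr h\cap\fr k}(\fr a)$ for every maximal abelian subspace $\fr a\subset\fr h\cap\fr p$. Therefore
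\[
[\fr h\cap\fr k,Y]=[\fr m_0,Y]\qquad\text{for all }Y\in\fr h\cap\fr p .
\]
Since $r\ge3$ and the signs are not all equal, there are distinct $i,j,k$ with $s_i\ne s_j=s_k$. Then $\fr h_{ij}\subset\fr p$ is stable under $\fr m_0$, and $\fr h_{jk}\subset\fr k$. But $[\fr h_{jk},\fr h_{ij}]$ is a nonzero subspace of $\fr h_{ik}$. This is a contradiction, so $W_{\chi,\tau}(\pi)$ is infinite dimensional on a set of positive measure.
\end{proof}

\begin{thebibliography}{MQ86}
\bibitem[vdB]{vdB} E. P. van den Ban, \emph{Uniform temperedness of Whittaker integrals for a real reductive group}, arXiv:2304.11044.
\bibitem[BP]{BP} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case}, Ast\'erisque 418 (2020).
\bibitem[CHH]{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).
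\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford, 1994.
\bibitem[FOO]{FOO} J. Frahm, G. \'Olafsson and B. {\O}rsted, \emph{The holomorphic discrete series contribution to the generalized Whittaker Plancherel formula}, parts I and II; part II is arXiv:2401.06427.
\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).
\bibitem[GaW]{GaW} W. T. Gan and B. P. J. Wang, \emph{Generalised Whittaker models as instances of relative Langlands duality II: Plancherel density and global periods}, arXiv:2401.06624.
\bibitem[Go]{Go} R. Gomez, \emph{The Bessel-Plancherel theorem and applications}, thesis, UC San Diego, 2011, arXiv:1211.5879.
\bibitem[GW]{GW} R. Gomez and N. R. Wallach, \emph{Bessel models for general admissible induced representations: the compact stabilizer case}, Selecta Math. 18 (2012).
\bibitem[HS]{HS} H. Hecht and W. Schmid, \emph{A proof of Blattner's conjecture}, Invent. Math. 31 (1975).
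\bibitem[KS]{KS} A. Katok and R. Spatzier, \emph{First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity}, Publ. Math. IH\'ES 79 (1994).
\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732 (1979).
\bibitem[KO]{KO} T. Kobayashi and T. Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. 248 (2013).
\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
\bibitem[MQ]{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).
\bibitem[MS]{MS} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).
\bibitem[NV]{NV} P. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. 226 (2021).
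\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[W1]{W1} N. R. Wallach, \emph{Real Reductive Groups I, II}, Academic Press, 1988 and 1992.
\bibitem[W2]{W2} N. R. Wallach, \emph{Generalized Whittaker vectors for holomorphic and quaternionic representations}, Comment. Math. Helv. 78 (2003).
\bibitem[W3]{W3} N. R. Wallach, \emph{On the Whittaker Plancherel theorem for real reductive groups}, arXiv:1705.06787.
\end{thebibliography}

\end{document}
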